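\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathcal{L}}

\begin{document}

\title{\bf Uniqueness of the self-similar profile and convergence near extinction for a singular diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite time extinction for the equation
$$
\partial_t u-\mathrm{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^q=0 \qquad {\rm in}\ (0,\infty)\times\real^N
$$
is considered for $2N/(N+1)<p<2$ and $p-1<q<p/2$. The self-similar profile with fast decay is shown to be \emph{unique in every dimension}, as conjectured by Iagar and Lauren\c{c}ot, and uniqueness holds without radial symmetry. Moreover, every non-trivial non-negative solution with initial condition $o(|x|^{-q/(1-q)})$ at infinity \emph{converges to the corresponding self-similar solution} at its extinction time, uniformly in relative error and at an algebraic rate. The decay assumption is optimal.
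\end{abstract}

\section{Introduction}

This paper describes how non-negative solutions to
\begin{equation}\label{eq1}
\cl u:=\partial_t u-\Delta_p u+|\nabla u|^q=0, \qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
vanish in finite time. Here $N\ge1$, $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, and throughout
\begin{equation}\label{range}
p_c:=\frac{2N}{N+1}<p<2, \qquad p-1<q<\frac p2.
\end{equation}
Solutions are understood in the viscosity sense of \cite{OS97,IL12}. The extinction time of a non-trivial solution $u$ is $T_e:=\sup\{t\ge0: u(t)\not\equiv0\}\in(0,\infty]$.

For $p\in(p_c,2)$, Iagar and Lauren\c{c}ot proved in \cite{IL12} that solutions with rapidly decaying initial conditions vanish in finite time exactly when $q<p/2$. The way in which they do so depends on $q$.

$\bullet$ For $q<p-1$, the support shrinks instantaneously and, for a class of radially symmetric data, extinction occurs at a single point \cite{ILS17}.

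$\bullet$ For $q=p-1$, radially non-increasing solutions with an exponential tail approach a solution with separate variables \cite{IL17}. This rests on a variational structure specific to that exponent.

$\bullet$ In the range \eqref{range}, the relevant exponents are
\begin{equation}\label{exponents}
\alpha:=\frac{p-q}{p-2q},\qquad \beta:=\frac{q-p+1}{p-2q},\qquad \mu:=\frac{\alpha}{\beta}>N,\qquad \gamma:=\frac{q}{1-q}<\mu.
\end{equation}
By \cite{IL18}, $T_e$ is finite if $u_0=O(|x|^{-\gamma})$ as $|x|\to\infty$, and infinite if $u_0>0$ and $|x|^\gamma u_0\to\infty$. Under the stronger assumption $u_0=O(|x|^{-\mu})$, it is also proved there that $\|u(t)\|_\infty$ is comparable to $(T_e-t)^\alpha$.

The last result points to self-similar solutions $(T-t)^\alpha f(|x|(T-t)^\beta)$, whose profiles solve
\begin{equation}\label{ODE}
(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\alpha f+\beta rf'-|f'|^q=0,\qquad f(0)=a,\quad f'(0)=0.
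\end{equation}
We write $f(\cdot;a)$ for the solution to \eqref{ODE}. The work closest to ours is \cite{IL24}, where Iagar and Lauren\c{c}ot construct, in any dimension, a positive profile with the \emph{fast decay} $r^{-\mu}$ and expand it to second order at infinity. They prove its uniqueness for $N=1$ by a shifting argument from \cite{FGV}, and conjecture that it is unique for $N\ge2$. They also expect it to attract general solutions, but this is left open even for $N=1$, since a Lyapunov functional is only available formally. The same two obstacles are pointed out in the recent paper \cite{IM26} on a related equation. We settle both questions for \eqref{eq1} in the whole range \eqref{range}.

\medskip

\noindent\textbf{Main results}. We use the constants
\begin{equation}\label{const}
\begin{split}
&\delta:=q-p+1,\qquad \nu:=\frac{\delta}{p-1},\qquad Z_*:=(p-1)(\mu+1)-N+1>0,\\
&K^*:=\frac{Z_*^{1/\delta}}{\mu},\qquad \theta:=\nu Z_*\in(0,1],\qquad L:=\big[(1-q)\gamma^q\big]^{1/(1-q)}.
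\end{split}
\end{equation}

\begin{theorem}[Uniqueness and classification, $N\ge1$]\label{th.uniq}
There is $a^*\in(0,\infty)$ with the following properties.

(a) If $a>a^*$, then $f(\cdot;a)$ vanishes at a finite value of $r$.

(b) The profile $f^*:=f(\cdot;a^*)$ is positive and, for some $A>0$,
\begin{equation}\label{fast}
f^*(r)=r^{-\mu}\big(K^*-Ar^{-\theta}+o(r^{-\theta})\big)\qquad {\rm as}\ r\to\infty.
\end{equation}

(c) If $0<a<a^*$, then $f(\cdot;a)$ is positive and $r^\gamma f(r;a)\to L$ as $r\to\infty$.

\noindent Moreover, let $F\in C(\real^N)$ be non-negative and non-trivial, with $\limsup_{|x|\to\infty}|x|^\gamma F(x)<L$. If $(1-t)^\alpha F((1-t)^\beta x)$ solves \eqref{eq1} in $(0,1)\times\real^N$, then $F(x)=f^*(|x|)$.
\end{theorem}

The existence of a profile satisfying \eqref{fast} is due to \cite{IL24}, and the new point is that there is no other. We set
$$
U(\tau,x):=\tau^\alpha f^*(|x|\tau^\beta),\qquad (\tau,x)\in(0,\infty)\times\real^N.
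$$

\begin{theorem}[Convergence near extinction, $N\ge1$]\label{th.conv}
Let $u$ be the solution to \eqref{eq1} with a non-negative initial condition $u_0\in C(\real^N)$, $u_0\not\equiv0$, which vanishes at infinity. Assume that
\begin{equation}\label{tail}
\limsup_{|x|\to\infty}|x|^\gamma u_0(x)<L\,T_e^{1/(1-q)},
\end{equation}
as is the case whenever $u_0(x)=o(|x|^{-\gamma})$. Then $T_e<\infty$, and there are $\lambda>0$ depending only on $N$, $p$, $q$, and $C>0$ depending also on $u_0$, such that
\begin{equation}\label{conv}
\sup_{x\in\real^N}\left|\frac{u(t,x)}{U(T_e-t,x)}-1\right|\le C(T_e-t)^\lambda\qquad\text{for $t<T_e$ close to $T_e$.}
\end{equation}
\end{theorem}

No symmetry or monotonicity of $u_0$ is required. Condition \eqref{tail} is \emph{sharp, including the constant}. Indeed, for $a<a^*$ the solution $(T-t)^\alpha f(|x|(T-t)^\beta;a)$ gives equality in \eqref{tail}, because $\alpha-\beta\gamma=1/(1-q)$, and it violates \eqref{conv} at $x=0$. Theorem~\ref{th.conv} also extends the extinction rates of \cite{IL18} to all data satisfying \eqref{tail}.

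The proof has two main steps. We first construct one fast decaying profile for which the quotient $|\nabla U|^q/\partial_\tau U$ increases with $|x|$. The use of a monotone quotient is modelled on the Sturm comparison in Kwong's uniqueness proof for ground states \cite{Kw89}. Thanks to this property, a multiple $mU(\tau(t),x)$, with a suitable clock $\tau(t)$, is a supersolution on one side of any prescribed sphere and a subsolution on the other side. We then use these functions to bound the steepness of an arbitrary solution from both sides, and let $m$ tend to $1$. This is a variant of intersection comparison (see \cite{Ga04}) which needs only the comparison principle. No Lyapunov functional is used, and uniqueness is obtained as a consequence of convergence.

\medskip

\noindent\textbf{Organization of the paper}. The monotone profile is constructed in Section~\ref{sec.ode}. In Section~\ref{sec.bounds} we derive two-sided bounds for general solutions and show, by Aleksandrov's reflection method, that they become almost radially non-increasing. Section~\ref{sec.cross} contains the intersection comparison and the proofs of the two theorems.

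\section{A monotone self-similar profile in dimension $N\ge1$}\label{sec.ode}

For $f=f(\cdot;a)$ we put
$$
g:=-f',\qquad w:=r^\mu f,\qquad \psi:=\alpha f+\beta rf'=\beta r^{1-\mu}w'.
$$
We take the following facts from the shooting argument in \cite[Section~2]{IL24}.

\begin{proposition}[\cite{IL24}]\label{prop.shoot}
The function $f(\cdot;a)$ is defined on $[0,\infty)$, and $f'<0$ for $r>0$ as long as $f$ is positive. The interval $(0,\infty)$ is the disjoint union of three sets $\mathcal A$, $\mathcal B$, $\mathcal C$ such that:

(i) if $a\in\mathcal A$, then $f$ vanishes at a finite $r$, and before that $w'$ has a first positive zero $\rho$, with $w''(\rho)<0$;

(ii) if $a\in\mathcal B$, then $w'>0$ in $(0,\infty)$ and $w(r)\to K^*$ as $r\to\infty$;

(iii) if $a\in\mathcal C$, then $w'>0$ in $(0,\infty)$ and $w(r)\to\infty$ as $r\to\infty$.

\noindent The sets $\mathcal A$ and $\mathcal C$ are open, $\mathcal A$ contains all large $a$, and $\mathcal C$ contains all small $a$.
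\end{proposition}

We set $\rho:=\infty$ for $a\in\mathcal B\cup\mathcal C$, and define
$$
a^*:=\inf\{a>0:(a,\infty)\subset\mathcal A\}.
$$
By Proposition~\ref{prop.shoot}, $a^*>0$ and $a^*\in\mathcal B$. The identities
$$
\delta(\mu+1)=1,\qquad q(\mu+1)=(p-1)(\mu+1)+1=\mu-\frac1\beta
$$
will be used without comment.

\subsection{Logarithmic derivatives}

On $(0,\rho)$ the functions $f$, $g$, $\psi$ are smooth and positive. A dot stands for $r\,d/dr$. We introduce
$$
S:=-\frac{\dot f}{f},\qquad Q:=-\frac{\dot g}{g},\qquad \Sigma:=-\frac{\dot\psi}{\psi},\qquad Z:=rg^\delta=(Sw)^\delta,\qquad H:=\frac{r\psi}{g^{p-1}},
$$
the variable $Z$ being that of \cite{IL24}, as well as
$$
j:=\frac f\psi,\qquad k:=\frac{g^q}{\psi}=\frac ZH,\qquad D:=1+S-Q,\qquad E:=\Sigma-qQ,\qquad Q_N:=\frac{N-1}{p-1}.
$$
We have $\psi=\beta f(\mu-S)$, so that $0<S<\mu$, and $\psi'=-\beta g(\mu+1-Q)$. Together with \eqref{ODE}, this gives
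\begin{equation}\label{alg}
(p-1)Q=Z+N-1-H,\qquad \Sigma=\frac{S(\mu+1-Q)}{\mu-S}.
\end{equation}
By the definitions,
\begin{equation}\label{dots}
\begin{split}
&\dot S=SD,\qquad \dot Z=Z(1-\delta Q),\qquad \dot H=H\big(1+(p-1)Q-\Sigma\big),\\
&\dot k=kE,\qquad \dot{\jmath}=j(\Sigma-S)=\frac{jSD}{\mu-S}.
\end{split}
\end{equation}
Since $1+(p-1)Q-\Sigma=1-\delta Q-E$, differentiation of the first identity in \eqref{alg} yields
\begin{equation}\label{Qdot}
\begin{split}
(p-1)\dot Q&=Z(1-\delta Q)-H\big(1+(p-1)Q-\Sigma\big)\\
&=(p-1)(Q-Q_N)(1-\delta Q)+HE.
\end{split}
\end{equation}
Finally, $g^{p-1}/r\to\alpha a/N$ as $r\to0$. Hence $S$, $Z$, $\Sigma$ tend to zero, while
\begin{equation}\label{origin}
H\to N,\qquad Q\to-\frac1{p-1},\qquad D\to\frac p{p-1},\qquad E\to\frac q{p-1}\qquad {\rm as}\ r\to0.
\end{equation}

\begin{lemma}\label{lem.Q}
For any $a>0$, we have $-1/(p-1)\le Q<\mu+1$ and $\dot Z>0$ in $(0,\rho)$.
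\end{lemma}

\begin{proof}
At a point where $Q=\mu+1$ we have $\Sigma=0$, and thus $\dot Q<0$ by the first line of \eqref{Qdot}. In view of \eqref{origin}, $Q$ never reaches $\mu+1$, so that $\Sigma>0$ and $\dot Z>0$. The same formula then shows that $\dot Q>0$ wherever $Q\le-1/(p-1)$, and the lower bound follows from \eqref{origin}.
\end{proof}

The next lemma shows that the monotonicities of $S$ and of $k$ reinforce each other.

\begin{lemma}\label{lem.key}
Let $a>0$ be such that $D\ge0$ in $(0,\rho)$ and $k(r)\to\infty$ as $r\to\rho$. Then $E>0$ and $D>0$ in $(0,\rho)$.
\end{lemma}

\begin{proof}
We differentiate the second identity in \eqref{alg} and use $\mu D/(\mu-S)=1+\Sigma-Q$ to find
$$
\dot E=\Sigma(1+\Sigma-Q)-\left(\frac{\Sigma}{\mu+1-Q}+q\right)\dot Q.
$$
Insert $\Sigma=qQ+E$ and the second line of \eqref{Qdot}, recalling that $1-\delta Q=\delta(\mu+1-Q)$. The terms which do not contain $E$ as a factor add up to
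$$
qQ\big(1-(1-q)Q\big)-q(Q-Q_N)=q\big[Q_N-(1-q)Q^2\big].
$$
Moreover, by \eqref{alg},
$$
Q=\widehat Q(S)-\frac{(\mu-S)E}{q\mu+(1-q)S},\qquad \widehat Q(S):=\frac{(\mu+1)S}{q\mu+(1-q)S}.
$$
Consequently, there is a continuous function $b$ on $(0,\rho)$ such that
\begin{equation}\label{Edot}
\dot E=q\big[Q_N-(1-q)\widehat Q(S)^2\big]+bE.
\end{equation}
The function $\widehat Q$ is positive and increasing and $\dot S\ge0$, so the bracket in \eqref{Edot} is non-increasing in $r$. By \eqref{origin}, $E$ is positive near $r=0$. If it had a first zero $r_1<\rho$, the bracket would be non-positive at $r_1$, and hence on $[r_1,\rho)$. Then \eqref{Edot} would give $E\le0$ on $[r_1,\rho)$, which is incompatible with $\dot k=kE$ and $k\to\infty$. Thus $E>0$.

Suppose now that $D(r_0)=0$ for some $r_0\in(0,\rho)$. This is a minimum of $D$, so $\dot D=0$ and $\ddot D\ge0$ at $r_0$. At this point $\dot S=\ddot S=0$ by \eqref{dots}, and $\dot Q=\dot S-\dot D=0$. It follows from \eqref{alg} that $\dot\Sigma=\dot E=0$ and $\dot H=\dot Z$ there. Differentiating the second line of \eqref{Qdot}, we obtain $(p-1)\ddot Q=\dot ZE>0$ at $r_0$. Hence $\ddot D(r_0)=-\ddot Q(r_0)<0$, a contradiction.
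\end{proof}

\subsection{Continuation from $a=\infty$}

\begin{lemma}\label{lem.cont}
If $a>a^*$, then $D>0$ in $(0,\rho)$.
\end{lemma}

\begin{proof}
The function $r\mapsto a^{-1}f(ra^{(p-2)/p};a)$ solves \eqref{ODE} with initial value $1$ and with $|f'|^q$ replaced by $\kappa|f'|^q$, where $\kappa:=a^{(2q-p)/p}$. In this proof $f$ denotes the rescaled function. The quantities $S$, $Q$, $\Sigma$, $H$, $D$ are invariant under the scaling, and $Z=\kappa rg^\delta$. The range $a>a^*$ becomes an interval $0<\kappa<\kappa^*$. The rescaled problem also makes sense for $\kappa=0$, and its solution depends continuously on $\kappa\ge0$.

Consider first $\kappa=0$, and let again $\rho$ be the first zero of $\psi$. Integration of the equation gives
$$
r^{N-1}g^{p-1}=\int_0^rs^{N-1}\psi\,ds=\beta r^Nf+(\alpha-N\beta)\int_0^rs^{N-1}f\,ds,\qquad 0<r<\rho.
$$
Assume that $\rho=\infty$. Then $g\ge cr^{-Q_N}$ for $r\ge1$. Since $\alpha>N\beta$, we also have $g^{p-1}\ge\beta rf$, whence $f\le Cr^{-p/(2-p)}$. Now $p>p_c$ is equivalent to
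\begin{equation}\label{QN}
Q_N<\frac2{2-p},
\end{equation}
so that $S\ge cr^{2/(2-p)-Q_N}\to\infty$. This contradicts $S<\mu$, and thus $\rho<\infty$. Since $Z\equiv0$, \eqref{alg} shows that $Q<Q_N$ in $(0,\rho)$ and $Q(\rho)=Q_N<\mu+1$. In particular $\psi'(\rho)<0$. At a zero of $D$ in $(0,\rho)$ we would have $\Sigma=S=Q-1$, and therefore
$$
(p-1)\dot D=\dot H=H\big(2-(2-p)Q\big)>0
$$
by \eqref{QN}. So $D$ has no first zero, and $D>0$ in $(0,\rho)$.

For every $\kappa\in[0,\kappa^*)$, we now know that $\rho<\infty$, $g(\rho)>0$ and $\psi'(\rho)<0$. Hence $\rho$ is a continuous function of $\kappa$, and $D(\rho)=\mu+1-Q(\rho)>0$. By \eqref{alg} and the formula
$$
\frac{g(r)^{p-1}}{r}=\int_0^1s^{N-1}(\psi-\kappa g^q)(rs)\,ds,
$$
$D$ is jointly continuous on $\{0\le\kappa<\kappa^*,\ 0\le r\le\rho\}$, with $D=p/(p-1)$ at $r=0$. The set of $\kappa\in[0,\kappa^*)$ for which $D>0$ on $[0,\rho]$ thus contains $0$ and is open. It is closed by Lemma~\ref{lem.key}, since $k\to\infty$ as $r\to\rho$ when $\kappa>0$. It is therefore the whole of $[0,\kappa^*)$.
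\end{proof}

\subsection{The limit profile. Behavior as $r\to\infty$}

\begin{proposition}\label{prop.star}
Let $f=f^*=f(\cdot;a^*)$. Then \eqref{fast} holds, $j'>0$ and $k'>0$ in $(0,\infty)$, and $k(r)\to\infty$ as $r\to\infty$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{key}
\frac{k'}{j'}\ge c_0f^{-1/\alpha}w^{-\nu}\quad{\rm in}\ (0,\infty),\qquad \frac kj\ge c_0f^{-1/\alpha}w^{-\nu}\quad{\rm in}\ [1,\infty).
\end{equation}
\end{proposition}

\begin{proof}
Letting $a$ decrease to $a^*$ in Lemma~\ref{lem.cont}, we get $D\ge0$ in $(0,\infty)$, so that $S$ is non-decreasing. Since $\dot w=(\mu-S)w$ and $w\to K^*$, it follows that $S\to\mu$, $Z\to Z_*$ and $g\sim\mu K^*r^{-\mu-1}$ as $r\to\infty$. Consequently,
\begin{equation}\label{Hsmall}
H=\beta(\mu-S)\frac{rf}{g^{p-1}}\le C(\mu-S)r^{-1/\beta},\qquad r\ge1.
\end{equation}
In particular $k=Z/H\to\infty$. Lemma~\ref{lem.key} and \eqref{dots} then give $j'>0$ and $k'>0$.

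Put $Y:=Z_*-Z$, which is positive by Lemma~\ref{lem.Q}. From $D>0$ and \eqref{alg} we obtain
$$
\mu-S<\mu+1-Q=\frac{Y+H}{p-1},
$$
and \eqref{Hsmall} yields $H\le Cr^{-1/\beta}Y$ for large $r$. Therefore
$$
\frac{\dot Y}{Y}=-\nu Z\,\frac{Y+H}{Y}=-\theta+O\big(Y+r^{-1/\beta}\big).
$$
This shows first that $Y$ decays like a power of $r$, and then that $r^\theta Y$ has a positive limit. Hence $r^{\mu+\theta+1}\psi'=-\beta r^{\mu+\theta+1}g(\mu+1-Q)$ has a negative limit. As $\psi\to0$, we infer that $r^{\mu+\theta}\psi$ has a positive limit and that $\Sigma\to\mu+\theta$. Integration of $\beta w'=r^{\mu-1}\psi$ gives \eqref{fast}.

It remains to prove \eqref{key}. We have
$$
\frac kj=\frac{g^q}{f},\qquad \frac{k'}{j'}=\frac{g^q}{f}\,\frac{E}{\Sigma-S},
$$
and these functions are positive and continuous, so only the ends of the interval matter. As $r\to\infty$, both $g^q/f$ and $f^{-1/\alpha}w^{-\nu}$ behave like positive multiples of $r^{1/\beta}$, while $E\to\theta+1/\beta$ and $\Sigma-S\to\theta$. As $r\to0$, \eqref{dots} and \eqref{origin} show that $g^q$ and $\Sigma-S$ behave like positive multiples of $r^{q/(p-1)}$ and $r^{p/(p-1)}$, respectively. Thus $k'/j'$ behaves like a positive multiple of $r^{-(p-q)/(p-1)}=r^{-\mu\nu}$, and so does $f^{-1/\alpha}w^{-\nu}$.
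\end{proof}

We end this section with the profiles in $\mathcal C$.

\begin{lemma}\label{lem.slow}
If $a\in\mathcal C$, then $v(r):=r^\gamma f(r;a)\to L$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.Q} and \eqref{alg}, $Z$ is increasing and $H-Z$ is bounded. If $Z$ were bounded, then $g\to0$ and $S=Z^{1/\delta}/w\to0$, so that $rf\to\infty$. This would force $H=\beta(\mu-S)rf/g^{p-1}\to\infty$, a contradiction. Hence $Z\to\infty$ and $k=Z/H\to1$. Now
$$
\dot v=(\gamma-S)v,\qquad \frac{S^q}{\beta(\mu-S)}=k\,v^{1-q}.
$$
The left-hand side of the last identity is an increasing function of $S\in(0,\mu)$, and it equals $L^{1-q}$ at $S=\gamma$. So, given $\eta\in(0,L)$, there is $c>0$ such that, for large $r$, $\dot v\le-cv$ whenever $v\ge L+\eta$ and $\dot v\ge cv$ whenever $v\le L-\eta$. The claim follows.
\end{proof}

\section{Two-sided bounds. Asymptotic radial symmetry}\label{sec.bounds}

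From now on $f$, $w$, $\psi$, $j$, $k$ refer to the profile $f^*$, and $u$ is as in Theorem~\ref{th.conv}. Two known results are needed.

The first is the \emph{comparison principle} \cite[Theorem~3.9]{OS97}. If a subsolution and a supersolution to \eqref{eq1} in a cylinder $(t',t'')\times\Omega$ are bounded, uniformly continuous, and ordered on the parabolic boundary, then they are ordered in the cylinder. Note that adding a constant preserves subsolutions and supersolutions.

The second is the \emph{gradient estimate} \cite[Theorem~1.3~(iii)]{IL12}. For each $t_0>0$ there is $\kappa_0>0$, depending only on $N$, $p$, $q$, $t_0$ and $\|u_0\|_\infty$, such that
\begin{equation}\label{grad}
|\nabla u^{-1/\mu}(t,x)|\le\kappa_0\qquad\text{whenever $t\ge t_0$ and $u(t,x)>0$.}
\end{equation}
Well-posedness and \eqref{grad} are stated in \cite{IL12} for integrable Lipschitz data. They extend to continuous data vanishing at infinity by uniform approximation, since the flow is a contraction in $L^\infty$ and viscosity solutions are stable under uniform limits \cite[Theorem~6.1]{OS97}.

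\subsection{A family of barriers}

The function $U$ is decreasing in $|x|$ and, with $\xi:=|x|\tau^\beta$, it satisfies
\begin{equation}\label{Uprop}
0<\partial_\tau U=\tau^{\alpha-1}\psi(\xi)\le\alpha a^*\tau^{\alpha-1},\qquad |x|^\mu U=w(\xi)<K^*.
\end{equation}

\begin{lemma}\label{lem.V}
Let $m$ and $\tau$ be positive $C^1$ functions of $t$, and set $V(t,x):=m(t)U(\tau(t),x)$. For $x\ne0$,
\begin{equation}\label{LV}
\cl V=\tau^{\alpha-1}\psi(\xi)\Big[m\tau'+m^{p-1}+(m^q-m^{p-1})k(\xi)+m'\tau j(\xi)\Big].
\end{equation}
If $\cl V\ge0$ (respectively $\cl V\le0$) at the points of an open set where $x\ne0$, then $V$ is a viscosity supersolution (respectively subsolution) in the whole of this set.
\end{lemma}

\begin{proof}
Formula \eqref{LV} follows from $|\nabla U|^q=\tau^{\alpha-1}\psi k$ and $\Delta_pU=\tau^{\alpha-1}\psi(k-1)$. As $\nabla V\ne0$ for $x\ne0$, only $x=0$ needs attention, and we argue as in \cite[Lemma~2.3]{IL18}. At a critical point, an admissible test function varies in space by $o(|x|^{p/(p-1)})$, whereas $V(t,0)-V(t,x)\sim c|x|^{p/(p-1)}$ with $c>0$. So no test function touches $V$ from below at $x=0$. The subsolution condition at $x=0$ is $\partial_tV(t,0)\le0$. Since $k(0)=0$, it follows by letting $x\to0$ in $\cl V\le0$.
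\end{proof}

The same argument shows that every profile with $a\in\mathcal B\cup\mathcal C$ generates a viscosity solution. Taking $m$ constant in \eqref{LV}, we also see that, up to its vanishing time,
\begin{equation}\label{basic}
mU\big(\tau-m^{p-2}t,x\big)\ \text{ is a supersolution if $m\ge1$ and a subsolution if $m\le1$.}
\end{equation}
For other barriers $W$ which are decreasing in $r=|x|$ we use the identity
\begin{equation}\label{radial}
-\Delta_pW+|\nabla W|^q=\frac{G^{p-1}}{r}\left[rG^\delta+N-1+(p-1)\frac{r\partial_rG}{G}\right],\qquad G:=-\partial_rW.
\end{equation}

\subsection{Two-sided bounds}

The next lemma recovers the extinction rate of \cite{IL18} under the weaker assumption \eqref{tail}. We write $T:=T_e$.

\begin{lemma}\label{lem.bounds}
We have $T<\infty$, and there are $t_0\in(0,T)$ and positive constants $b_1$, $b_2$, $C$ such that, in $[t_0,T)\times\real^N$,
\begin{equation}\label{GH}
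b_1\le\big(|x|+(T-t)^{-\beta}\big)^\mu u(t,x)\le b_2,\qquad |\nabla u(t,x)|\le C(T-t)^{\alpha+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tail}, we can choose $t_0\in(0,T)$ and $\eta\in(0,1)$ so that
$$
h(t):=L\big[(1-\eta)(t_0-t)_+\big]^{1/(1-q)}
$$
satisfies $h(0)>\limsup_{|x|\to\infty}|x|^\gamma u_0(x)$. Note that $h'=-(1-\eta)(\gamma h)^q$. Let $W:=Kr^{-\mu}+h(t)r^{-\gamma}$, with $K$ so large that $W(0)\ge u_0$ and $\eta(\mu K)^\delta\ge Z_*$. Then $-r\partial_rG/G\le\mu+1$ and $\eta rG^\delta\ge Z_*$, and \eqref{radial} gives
$$
\cl W\ge h'r^{-\gamma}+(1-\eta)G^q\ge\big[h'+(1-\eta)(\gamma h)^q\big]r^{-\gamma}=0.
$$
Comparison with the supersolution $\min\{W,\|u_0\|_\infty\}$ yields
\begin{equation}\label{Ktail}
u(t,x)\le K|x|^{-\mu},\qquad t\ge t_0.
\end{equation}

Fix $t\in[t_0,T)$. Set $m:=\max\{1,K/w(1)\}$ and define $\tau$ by $m\tau^\alpha f(1)=\|u(t)\|_\infty$. Considering $\xi\le1$ and $\xi\ge1$ separately, we see that $u(t)\le mU(\tau)$. By \eqref{basic}, $T$ is finite and $T-t\le m^{2-p}\tau\le C\|u(t)\|_\infty^{1/\alpha}$.

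Next, let $x_t$ be a maximum point of $u(t)$. By \eqref{grad},
\begin{equation}\label{lower}
u(t,x)\ge\big(\|u(t)\|_\infty^{-1/\mu}+\kappa_0|x-x_t|\big)^{-\mu}.
\end{equation}
Now set $m:=\min\{1,(2\kappa_0)^{-\mu}/K^*\}$ and define $\tau$ by $m\tau^\alpha a^*=2^{-\mu}\|u(t)\|_\infty$. Then $u(t,x)\ge mU(\tau,x-x_t)$ by \eqref{Uprop} and \eqref{lower}, and \eqref{basic} gives $T-t\ge m^{2-p}\tau\ge c\|u(t)\|_\infty^{1/\alpha}$.

Thus $\|u(t)\|_\infty$ is comparable to $(T-t)^\alpha$, and $|x_t|\le C(T-t)^{-\beta}$ by \eqref{Ktail}. The bounds \eqref{GH} now follow from \eqref{Ktail}, \eqref{lower} and \eqref{grad}.
\end{proof}

In the sequel, the exponents $\sigma$, $\omega$, $\lambda_1$ and the constant $c_1$ depend only on $N$, $p$, $q$, $b_1$, $b_2$. The constants $C$ and $C_1$ may depend on $u$.

\subsection{The tail and the reflection argument}

\begin{lemma}\label{lem.tail}
Let $t_1:=(t_0+T)/2$. There is $\sigma\in(0,\theta)$ such that
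$$
\big||x|^\mu u(t,x)-K^*\big|\le C\big(|x|(T-t)^\beta\big)^{-\sigma},\qquad t\in[t_1,T),\ x\ne0.
$$
\end{lemma}

\begin{proof}
Fix $t\in[t_1,T)$ and put $t^-:=2t-T\ge t_0$. For $\zeta_0\ge1$, let
$$
\zeta:=|x|(s-t^-)^\beta,\qquad \mathcal O:=\{(s,x):t^-<s<t,\ \zeta\ge\zeta_0\}.
$$
In $\mathcal O$ we have $|x|\ge(T-s)^{-\beta}$. By \eqref{GH}, $b_0\le|x|^\mu u\le b_2$ there, where $b_0:=\min\{2^{-\mu}b_1,K^*/2\}$. Consider
$$
W_\pm:=K^*r^{-\mu}(1+\varphi),\qquad \varphi:=d_\pm\Big(\frac{\zeta}{\zeta_0}\Big)^{-\sigma},\qquad d_+:=\frac{b_2}{K^*},\quad d_-:=\frac{b_0}{K^*}-1,
$$
so that $W_-\le u\le W_+$ on $\{\zeta=\zeta_0\}$. With $\chi:=(1+\sigma/\mu)\varphi$ we have $G=\mu K^*r^{-\mu-1}(1+\chi)$. For small $\sigma$, the values of $\chi$ in $\mathcal O$ lie in the interval $[-1+b_0/(2K^*),2b_2/K^*]$. It follows from \eqref{radial} that
$$
\cl W_\pm=\frac{r^{-\mu}\varphi}{s-t^-}\Big[\zeta^{1/\beta}P(\chi)-\beta\sigma K^*\Big],
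$$
where
$$
P(\chi):=\Big(1+\frac\sigma\mu\Big)\big(\mu K^*(1+\chi)\big)^{p-1}\left[Z_*\frac{(1+\chi)^\delta-1}{\chi}-\frac{(p-1)\sigma}{1+\chi}\right].
$$
We fix $\sigma\in(0,\theta)$ so small that $P$ has a positive lower bound on the above interval. We then take $\zeta_0$ large, independently of $t$, so that $\cl W_-\le0\le\cl W_+$ in $\mathcal O$.

Assume that $u>W_+$ somewhere in $\mathcal O$. Both functions tend to zero as $|x|\to\infty$, uniformly in $\mathcal O$, and $|x|\to\infty$ in $\mathcal O$ as $s\to t^-$. Hence, for small $\eta>0$, the function $u-W_+-\eta/(t-s)$ has a positive maximum at an interior point of $\mathcal O$. Since $\nabla W_+\ne0$, the viscosity inequality there reads $\eta/(t-s)^2+\cl W_+\le0$, which is impossible. So $u\le W_+$ in $\mathcal O$, and $u\ge W_-$ in the same way. Letting $s\to t$ proves the claim for $|x|(T-t)^\beta>\zeta_0$. For the remaining $x$ it follows from $|x|^\mu u\le b_2$.
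\end{proof}

\begin{lemma}\label{lem.refl}
Let $\omega:=\beta\sigma/(\mu+1+\sigma)$. There is $C_1>0$ such that, for $t$ close to $T$,
$$
u(t,y)\le u(t,x)+C_1(T-t)^{\alpha+\omega}\qquad\text{whenever}\ |x|\le|y|.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.tail}, $|u(t_1,x)-K^*|x|^{-\mu}|\le C|x|^{-\mu-\sigma}$. As $u(t_1)$ is positive and continuous, this also gives $u(t_1,x)\ge K^*R^{-\mu}-CR^{-\mu-\sigma}$ for $|x|\le R$, provided $R$ is large. Therefore, for large $R$,
$$
u(t_1,y)\le u(t_1,x)+CR^{-\mu-\sigma}\qquad\text{whenever}\ |y|\ge\max\{|x|,R\}.
$$
Consider a half-space $\{z\cdot e>R'\}$ with $|e|=1$ and $R'\ge R$, and let $z^*$ be the reflection of $z$ in its boundary. In this half-space $|z|\ge\max\{|z^*|,R\}$, and the comparison principle gives $u(t,z)\le u(t,z^*)+CR^{-\mu-\sigma}$ for $t\ge t_1$.

If $|y|\ge|x|+2R$, the hyperplane bisecting the segment $[x,y]$ lies at distance
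$$
\frac{|y|^2-|x|^2}{2|y-x|}\ge R
$$
from the origin, and thus $u(t,y)\le u(t,x)+CR^{-\mu-\sigma}$. If only $|y|\ge|x|$, we move $y$ outwards by $2R$ and use the gradient bound in \eqref{GH} to obtain
$$
u(t,y)\le u(t,x)+CR^{-\mu-\sigma}+CR(T-t)^{\alpha+\beta}.
$$
For $R=(T-t)^{\omega-\beta}$, both error terms equal $C(T-t)^{\alpha+\omega}$.
\end{proof}

\section{Intersection comparison, convergence and uniqueness}\label{sec.cross}

We put $M(t):=b_2(T-t)^\alpha$ and $K:=\max\{b_2,K^*\}$. By \eqref{GH}, $u\le M(t)$ and $|x|^\mu u\le K$ for $t\in[t_0,T)$.

\subsection{Choice of the amplitude}

We let the amplitude $m$ in Lemma~\ref{lem.V} solve
\begin{equation}\label{mODE}
(T-t)m'=\Phi(m):=c_1m^{1/\alpha}(1+m^\nu)(m^{p-1}-m^q),
\end{equation}
with $c_1>0$ to be fixed. The part of the bracket in \eqref{LV} which depends on $\xi$ is
$$
\Lambda(\xi):=(m^q-m^{p-1})k(\xi)+m'\tau j(\xi).
$$

\begin{lemma}\label{lem.m}
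There is $c_1>0$ such that every positive solution $m\not\equiv1$ to \eqref{mODE} on an interval $[t_2,T)$ has the following properties.

(a) Let $\tau>0$. At any point $(t,x)$, $x\neq0$, at which $V=m(t)U(\tau,x)$ satisfies
\begin{equation}\label{region}
V\le2M(t)\qquad{\rm and}\qquad|x|^\mu V\le2K,
\end{equation}
$\Lambda'(\xi)$ has the sign of $m-1$. If moreover $m<1$ and $\xi\ge1$, then
$$
-\Lambda(\xi)\ge\frac12(m^{p-1}-m^q)k(\xi).
$$

(b) There are $s_0>0$ and $C>0$, independent of $t_2$ and of $m(t_2)$, such that
$$
|m(t)-1|\le Ce^{-c_1\delta s}\qquad\text{whenever}\ s:=\ln\frac{T-t_2}{T-t}\ge s_0.
$$
\end{lemma}

\begin{proof}
(a) By \eqref{region} and \eqref{Uprop},
$$
f(\xi)^{-1/\alpha}\ge\Big(\frac m{2b_2}\Big)^{1/\alpha}\frac{\tau}{T-t},\qquad w(\xi)\le\min\Big\{K^*,\frac{2K}m\Big\}.
$$
Hence, for $c_1$ small enough,
$$
|m'|\tau\le\frac12\,|m^q-m^{p-1}|\,c_0f(\xi)^{-1/\alpha}w(\xi)^{-\nu}.
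$$
Both assertions follow from \eqref{key}, since $m^q-m^{p-1}$ has the sign of $m-1$.

(b) In the variable $s$, equation \eqref{mODE} reads $dm/ds=\Phi(m)$. The function $\Phi$ is positive on $(0,1)$ and negative on $(1,\infty)$, with $\Phi'(1)=-2c_1\delta$. Furthermore,
$$
\frac1\alpha+p-1=1-\frac p\mu<1,\qquad \frac1\alpha+\nu+q=1+\nu-\frac q\mu>1,
$$
the last inequality being equivalent to $q<1$. So $1/\Phi$ is integrable near $0$ and near $\infty$. All solutions thus enter any given neighborhood of $1$ within a uniformly bounded time, and (b) follows.
\end{proof}

\subsection{Absence of crossings}

The following proposition states that, up to an error $\e$, the solution $u$ is less steep than $m_-U(\tau)$ and steeper than $m_+U(\tau)$, for every $\tau>0$.

\begin{proposition}\label{prop.cross}
Let $t_0\le t_2<t_3<T$ and $0<\e<M(t_3)$, and assume that
\begin{equation}\label{almost}
u(t,y)\le u(t,x)+\frac\e2\qquad\text{for $t\in[t_2,t_3]$ and $|x|\le|y|$.}
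\end{equation}
There are solutions $0<m_-<1<m_+$ to \eqref{mODE} on $[t_2,T)$ such that, for $t\in[t_2,t_3]$, $\tau>0$ and $|x|\le|y|$, neither of the following pairs of inequalities holds:
\begin{align}
u(t,x)&\ge m_-(t)U(\tau,x)+\e\quad{\rm and}\quad u(t,y)\le m_-(t)U(\tau,y)-\e,\label{crossm}\\
u(t,x)&\le m_+(t)U(\tau,x)-\e\quad{\rm and}\quad u(t,y)\ge m_+(t)U(\tau,y)+\e.\label{crossp}
\end{align}
\end{proposition}

\begin{proof}
A triple $(\tau,x,y)$ with $|x|\le|y|$ which satisfies \eqref{crossm} or \eqref{crossp} is called a crossing of type $(-)$ or $(+)$ at time $t$. The two types are treated in parallel, with $m=m_-$ or $m=m_+$. We show that there is no crossing at time $t_2$, and that a crossing is always preceded by another one.

\medskip

\noindent\textbf{Step 1: the initial time}. A crossing of type $(-)$ at time $t_2$ satisfies
$$
u(t_2,x)-u(t_2,y)\ge2\e,\qquad |x|\le|y|\le\big(m(t_2)K^*/\e\big)^{1/\mu}.
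$$
By continuity of $u(t_2)$ at the origin, there is none if $m_-(t_2)$ is small enough.

For a crossing of type $(+)$ at time $t_2$, write $V=m(t_2)U(\tau)$ and $\xi=|y|\tau^\beta$. Then $V(y)\le M(t_2)$ and $m(t_2)w(\xi)\le K$, and \eqref{almost} gives
$$
\e\le V(x)-V(y)\le M(t_2)\Big(\frac{a^*}{f(\xi)}-1\Big).
$$
The bound on $w(\xi)$ forces $\xi\to0$ as $m(t_2)\to\infty$. So there is no such crossing if $m_+(t_2)$ is large enough. This fixes $m_-$ and $m_+$.

\medskip

\noindent\textbf{Step 2: the first crossing time}. Assume for contradiction that there is a crossing at some time in $[t_2,t_3]$.

For type $(-)$, fix $\bar\tau$ larger than the parameter $\tau$ of this crossing. Since $k(\xi)\to\infty$ and $m$ stays in a compact subset of $(0,1)$ on $[t_2,t_3]$, we may take $\bar\tau$ so large that, for $t\in[t_2,t_3]$,
\begin{equation}\label{taubar}
m\bar\tau^\alpha f(\xi)\le M(t)\quad\Longrightarrow\quad\xi\ge1\ \ {\rm and}\ \ \frac12(m^{p-1}-m^q)k(\xi)>m^{p-1}.
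\end{equation}
From now on only crossings of type $(-)$ with $\tau\le\bar\tau$ are considered.

For type $(+)$, whenever there is a crossing at time $t$, there is one with
\begin{equation}\label{normal}
m(t)U(\tau,0)\le u(t,0)+\e.
\end{equation}
Indeed, if \eqref{normal} fails, we decrease $\tau$ until it becomes an equality and replace $x$ by $0$.

In both cases $\tau$ is now bounded from above. It is bounded away from zero, because $m\tau^\alpha a^*\ge\e$, and $|y|^\mu\le K/\e$. By compactness there is a first crossing time $t_*$, and $t_*>t_2$ by Step~1. Let $(\tau_*,x,y)$ be a crossing at time $t_*$, satisfying \eqref{normal} if it is of type $(+)$, and set $V_*:=m(t_*)U(\tau_*)$.

\medskip

\noindent\textbf{Step 3: the clock}. By \eqref{almost}, the oscillation of $u(t_*)$ on each sphere centered at the origin is at most $\e/2$. For a fixed unit vector $e$, the function $r\mapsto u(t_*,re)-V_*(re)$ therefore takes strictly opposite signs at $r=|x|$ and $r=|y|$. It vanishes at some $r_0\in(|x|,|y|)$, and then
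\begin{equation}\label{sphere}
|u(t_*,z)-V_*(z)|\le\frac\e2\quad{\rm and}\quad V_*(z)\le M(t_*)\qquad{\rm for}\ |z|=r_0.
\end{equation}
For $t$ near $t_*$, define $\tau(t)$ by the differential equation
$$
m\tau'+m^{p-1}+\Lambda(r_0\tau^\beta)=0,\qquad\tau(t_*)=\tau_*,
$$
and set $V(t,z):=m(t)U(\tau(t),z)$. By \eqref{LV},
\begin{equation}\label{sign}
\cl V(t,z)=\tau^{\alpha-1}\psi(|z|\tau^\beta)\Big[\Lambda(|z|\tau^\beta)-\Lambda(r_0\tau^\beta)\Big].
\end{equation}
If the crossing is of type $(-)$ and $\tau_*=\bar\tau$, then $\tau'(t_*)>0$ by \eqref{taubar}, \eqref{sphere} and Lemma~\ref{lem.m}~(a). For this type we thus always have $\tau(t)\le\bar\tau$ for $t<t_*$ close to $t_*$.

\medskip

\noindent\textbf{Step 4: type $(-)$}. Let $\Omega_1:=\{|z|<r_0\}$ if $V_*(0)\le M(t_*)$. Otherwise let $\Omega_1:=\{r_1<|z|<r_0\}$, where $V_*=M(t_*)$ on $\{|z|=r_1\}$. Since $V_*(x)\le M(t_*)-\e$, we have $x\in\Omega_1$. Let $\Omega_2:=\{r_0<|z|<r_2\}$, with $r_2>|y|$ and $K^*r_2^{-\mu}<\e$. By \eqref{sphere} and continuity, there is $t'\in(t_2,t_*)$ such that, for $t\in[t',t_*]$,
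$$
u<V+\e\ \ {\rm on}\ \partial\Omega_1,\qquad u>V-\e\ \ {\rm on}\ \partial\Omega_2,
$$
$\tau(t)\le\bar\tau$, and \eqref{region} holds in $\overline{\Omega_1\cup\Omega_2}$. By Lemma~\ref{lem.m}~(a), $\Lambda$ is decreasing on the corresponding interval of values of $\xi$. So \eqref{sign} and Lemma~\ref{lem.V} show that $V$ is a supersolution in $(t',t_*)\times\Omega_1$ and a subsolution in $(t',t_*)\times\Omega_2$.

Suppose that $u(t')<V(t')+\e$ in $\overline{\Omega_1}$. Then $u\le V+\e-\eta$ on the parabolic boundary of $(t',t_*)\times\Omega_1$ for some $\eta>0$. The comparison principle gives $u(t_*,x)<V_*(x)+\e$, contrary to \eqref{crossm}. Hence $u(t',x')\ge V(t',x')+\e$ for some $x'$ with $|x'|\le r_0$. The same argument in $\Omega_2$ provides $y'$ with $|y'|\ge r_0$ and $u(t',y')\le V(t',y')-\e$. Thus $(\tau(t'),x',y')$ is a crossing at time $t'<t_*$, a contradiction.

\medskip

\noindent\textbf{Step 5: type $(+)$}. The function $|z|^\mu(V_*(z)+\e)$ increases to infinity with $|z|$, and it is at most $K$ at $z=y$. It therefore equals $3K/2$ on a sphere of radius $r_2>|y|$. Let $\Omega_1:=\{|z|<r_0\}$ and $\Omega_2:=\{r_0<|z|<r_2\}$. By \eqref{normal}, $V_*\le M(t_*)+\e<2M(t_*)$. Hence there is $t'\in(t_2,t_*)$ such that, for $t\in[t',t_*]$,
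$$
u>V-\e\ \ {\rm on}\ \partial\Omega_1,\qquad u<V+\e\ \ {\rm on}\ \partial\Omega_2,
$$
and \eqref{region} holds for $|z|\le r_2$. This time $\Lambda$ is increasing, so $V$ is a subsolution in $(t',t_*)\times\Omega_1$ and a supersolution in $(t',t_*)\times\Omega_2$. As in Step~4, the comparison principle provides points with $|x'|\le r_0\le|y'|$ such that
$$
u(t',x')\le V(t',x')-\e,\qquad u(t',y')\ge V(t',y')+\e.
$$
This is a crossing at time $t'<t_*$, which is again a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th.conv}]
Let $t$ be close to $T$. We choose $t_3:=t$ and define $t_2$ and $\e$ by
$$
T-t_2=(T-t)^\vartheta,\qquad\vartheta:=\frac{\alpha+\omega/2}{\alpha+\omega}\in(0,1),\qquad\e:=2C_1(T-t)^{\alpha+\omega/2}.
$$
Then $\e<M(t)$, and \eqref{almost} holds by Lemma~\ref{lem.refl}. Let $m_\pm$ denote the values at time $t$ of the functions given by Proposition~\ref{prop.cross}, and set
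$$
\lambda_1:=\min\Big\{c_1\delta(1-\vartheta),\frac{\omega}{2\alpha}\Big\},\qquad d:=(T-t)^{\lambda_1}.
$$
By Lemma~\ref{lem.m}~(b), and since $\alpha>1$,
\begin{equation}\label{small}
|m_\pm-1|\le Cd,\qquad\e^{1/\alpha}\le Cd\,(T-t),\qquad\e\le Cd\,(T-t)^\alpha.
\end{equation}
Define $\tau_\pm$ by $m_\pm U(\tau_\pm,0)=u(t,0)\pm\e$. By \eqref{GH} and \eqref{small}, both numbers are comparable to $T-t$, and $|\tau_+-\tau_-|\le Cd(T-t)$. Proposition~\ref{prop.cross} with $x=0$ gives
\begin{equation}\label{trap}
m_-U(\tau_-,\cdot)-\e\le u(t,\cdot)\le m_+U(\tau_+,\cdot)+\e\qquad{\rm in}\ \real^N.
\end{equation}

We next identify $\tau_\pm$ by propagating \eqref{trap} with \eqref{basic}. The lower bound and $u(T,0)=0$ yield
$$
m_-a^*\big(\tau_--m_-^{p-2}(T-t)\big)_+^\alpha\le\e.
$$
The upper bound yields $u\le\e$ at time $t+m_+^{2-p}\tau_+$, so that, by \eqref{GH},
$$
b_1\big(T-t-m_+^{2-p}\tau_+\big)_+^\alpha\le\e.
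$$
Together with \eqref{small} and the bound on $|\tau_+-\tau_-|$, these inequalities give $|\tau_\pm-(T-t)|\le Cd(T-t)$. It follows from \eqref{Uprop} and \eqref{trap} that
\begin{equation}\label{abs}
\|u(t)-U(T-t)\|_\infty\le Cd\,(T-t)^\alpha.
\end{equation}

Let $R\ge1$. Where $|x|(T-t)^\beta\le R$, we have $U(T-t,x)\ge w(1)R^{-\mu}(T-t)^\alpha$, and the relative error is at most $CdR^\mu$ by \eqref{abs}. Elsewhere it is at most $CR^{-\sigma}$, by Lemma~\ref{lem.tail} and \eqref{fast}. The choice $R=d^{-1/(\mu+\sigma)}$ proves \eqref{conv} with $\lambda=\lambda_1\sigma/(\mu+\sigma)$.

So far $\lambda$ depends on $b_1$ and $b_2$. However, we now know that $U(T-t)/2\le u(t)\le2U(T-t)$ for $t$ close to $T$. After increasing $t_0$, \eqref{GH} thus holds with $b_1$ and $b_2$ depending only on $N$, $p$, $q$. A second run of the argument, starting from Lemma~\ref{lem.tail}, gives an exponent $\lambda$ with the same dependence.
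\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.uniq}]
Let $F$ be as in the last assertion. By the comparison principle, $(1-t)^\alpha F((1-t)^\beta x)$ coincides for $t<1$ with the solution $u$ emanating from $u_0=F$. Thus $T_e=1$ and \eqref{tail} holds. The left-hand side of \eqref{conv} equals $\sup_x|F(x)/f^*(|x|)-1|$, which does not depend on $t$. Therefore $F(x)=f^*(|x|)$.

This applies to $F(x)=f(|x|;a)$ for any $a\in\mathcal B$, so that $\mathcal B=\{a^*\}$. The interval $(0,a^*)$ is then covered by the disjoint open sets $\mathcal A$ and $\mathcal C$, and it meets $\mathcal C$. Hence $\mathcal C=(0,a^*)$ and $\mathcal A=(a^*,\infty)$. Statements (a), (b) and (c) follow from Proposition~\ref{prop.shoot}, Proposition~\ref{prop.star} and Lemma~\ref{lem.slow}, respectively.
\end{proof}

\section{Discussion}

Our argument does not give the best exponent $\lambda$ in \eqref{conv}. Space translations of $U$ show that it cannot exceed $\beta$, and its exact value presumably depends on the spectrum of the linearization at $f^*$. We also leave open the behavior of general solutions for which \eqref{tail} fails. At equality the slowly decaying profiles of Theorem~\ref{th.uniq}~(c) come into play, and we expect the outcome to depend on lower order terms in the tail of $u_0$. Finally, the case $p\le p_c$ is not treated. The restriction $p>p_c$ enters through \eqref{QN}, the positivity of $Z_*$ and of $\mu-N$, and the results quoted from \cite{IL12,IL24}.

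\begin{thebibliography}{99}

\bibitem{FGV} R. Ferreira, V. A. Galaktionov and J. L. V\'azquez, \emph{Uniqueness of asymptotic profiles for an extinction problem}, Nonlinear Anal. \textbf{50} (2002), 495--507.

\bibitem{Ga04} V. A. Galaktionov, \emph{Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, Boca Raton, 2004.

\bibitem{IL12} R. G. Iagar and Ph. Lauren\c{c}ot, \emph{Positivity, decay, and extinction for a singular diffusion equation with gradient absorption}, J. Funct. Anal. \textbf{262} (2012), 3186--3239.

\bibitem{IL17} R. G. Iagar and Ph. Lauren\c{c}ot, \emph{Self-similar extinction for a diffusive Hamilton-Jacobi equation with critical absorption}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Art. 77.

\bibitem{IL18} R. G. Iagar and Ph. Lauren\c{c}ot, \emph{Extinction for a singular diffusion equation with strong gradient absorption revisited}, Adv. Nonlinear Stud. \textbf{18} (2018), 785--797; arXiv:1711.09719.

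\bibitem{IL24} R. G. Iagar and Ph. Lauren\c{c}ot, \emph{Second order asymptotics and uniqueness for self-similar profiles to a singular diffusion equation with gradient absorption}, arXiv:2406.11518 (2024).

\bibitem{ILS17} R. G. Iagar, Ph. Lauren\c{c}ot and C. Stinner, \emph{Instantaneous shrinking and single point extinction for viscous Hamilton-Jacobi equations with fast diffusion}, Math. Ann. \textbf{368} (2017), 65--109.

\bibitem{IM26} R. G. Iagar and D.-R. Munteanu, \emph{Self-similar extinction for a fast diffusion equation with weighted absorption}, arXiv:2602.16940 (2026).

\bibitem{Kw89} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\real^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{OS97} M. Ohnuma and K. Sato, \emph{Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation}, Comm. Partial Differential Equations \textbf{22} (1997), 381--411.

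\end{thebibliography}

\end{document}
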